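\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{preview}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Tight contact structures on lens spaces]{A Short Proof of Uniqueness and
Non-Existence for Tight Contact Structures on Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Etnyre's theorem that a lens space has a half-Euler
class carrying exactly one tight contact structure and another carrying none.
The argument rests on counting the regions of a meridional disk. It also yields
the result of Giroux and Honda that no class carries more than one.
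\end{abstract}

\maketitle

\section{Introduction}

Eliashberg \cite{el} showed that a tight contact structure on the 3-ball is
determined by its restriction to the boundary. One therefore studies tight
structures on other 3-manifolds by cutting them into balls, and the difficulty
is to control what the structure prints on the cutting surfaces. Lens spaces
are the first test of this approach. Etnyre \cite{et} cut them along a
2-skeleton, brought its characteristic foliation into a normal form, and
obtained uniqueness, non-existence and finiteness theorems.

Giroux \cite{gi:bif} and Honda \cite{h} then classified the tight structures on
all lens spaces. Both proofs pass through the thickened torus $T^2\times I$.
Giroux analyzes the bifurcations in a family of foliations of $T^2$. Honda
factors $T^2\times I$ into basic slices, classifies these, groups them into
continued fraction blocks, and shows that the slices of a block can be
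reordered. The resulting list is then checked against Euler classes and against
examples built by Legendrian surgery. This second route, surveyed in
\cite{h:survey}, is the simplest one known to us.

The aim of this paper is to prove Etnyre's theorems with none of these steps.
Let $p>q>0$ be coprime. The half-Euler class of a contact structure on $L(p,q)$
lies in $H^2(L(p,q);\Z)=\Z/p$; we normalize it as in \cite{et} (see
Section~\ref{sec:lens}). We prove:

\begin{preview}{main}
Each of the classes $\pm\frac12(q+1)$ is the half-Euler class of exactly one
tight contact structure on $L(p,q)$, up to isotopy. None of the $q$ classes
$\frac12k$, where $k=-(q-1),-(q-3),\dots,q-1$, is the half-Euler class of a
tight contact structure.
\end{preview}

In \cite{et} the uniqueness is stated up to contactomorphism, and the excluded
classes are $\pm\frac12(q-1)$. We obtain Etnyre's finiteness theorem from the
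following result of Giroux and Honda.

\begin{preview}{unique}
Tight contact structures on $L(p,q)$ with the same half-Euler class are
isotopic.
\end{preview}

The classification for $p=2,3$ given in \cite{el,et} follows as well.

\begin{preview}{finite}
Up to isotopy, $L(p,q)$ has at most $p-q$ tight contact structures. It has
exactly one if $q=p-1$ and exactly two if $q=p-2$.
\end{preview}

The idea is to compare two tight structures on a solid torus directly, without
putting either in a normal form. The dividing set cuts a convex meridional disk
into $m+1$ signed regions, and it cuts the boundary into $m$ arcs of each sign.
For a sign that is in the majority, some region must have only one boundary
arc, and such a region gives a bypass. The Euler class says which sign this is.
So two structures with the same Euler class have a bypass in common. We remove
it from both and induct on $m$.

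We have not found this argument in the literature, but its surroundings are
borrowed. Simplifying a meridional disk from an outermost piece is the strategy
of \cite{et}, and has a counterpart for Legendrian unknots \cite{ef,eh}.
Bypasses and the position of the Heegaard torus in Lemma~\ref{torus} are due to
Honda \cite{h}. Li and Zhang \cite{lz} induct on bypasses in meridional disks
to treat solid tori with many dividing curves, taking the case of two curves
from \cite{h}. The only classification theorem we use is Eliashberg's for the
ball. We do not decide which of the remaining classes are realized; for that
see \cite{gi:bif,h}.

The spaces $S^1\times S^2$ and $S^3$ are sometimes counted as lens spaces, with
$p=0$ and $p=1$. Each has a unique tight structure \cite{el}, and we leave them
aside. On $S^3$ there is no class to exclude, and the non-existence theorem of
\cite{et} likewise assumes $p>1$.

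\section{Convex Surfaces in Three Dimensions}\label{sec:basic}

This section lists the standard facts that we need. Manifolds and surfaces are
oriented, and contact structures are positive and cooriented. A contact
structure is \emph{tight} if no embedded disk has a Legendrian boundary whose
contact framing is the framing given by the disk. A \emph{relative} isotopy is
one that is stationary near the boundary.

\begin{thm}[Eliashberg \cite{el}]\label{ball}
Tight contact structures on $B^3$ that agree near $\partial B^3$ are relatively
isotopic.
\end{thm}

A surface $\Sigma$ in $(M,\xi=\ker\alpha)$ is \emph{convex} if a contact vector
field $Z$ is positively transverse to it. The \emph{dividing set}
$\Gamma_\Sigma=\{\alpha(Z)=0\}$ separates $\Sigma$ into the parts
$R_\pm=\{\pm\alpha(Z)>0\}$. The boundary of a convex surface will always be
Legendrian with a \emph{standard collar}. This means that near each boundary
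curve there are coordinates $(x,y,t)$, with $x\in\R/\Z$, in which the surface
lies in $\{y=0\}$, the curve is $\{y=t=0\}$, and
\[
 \alpha=\sin(2\pi mx)\,dy+\cos(2\pi mx)\,dt,\qquad Z=\partial_y,\qquad m\ge1.
\]
The following facts are due to Giroux \cite{gi:conv}, Kanda
\cite{k:torus,k:tb} and Honda; see \cite[Sections 3 and 4.2]{h}.

\begin{enumerate}
\item[(C1)] \emph{Genericity.} A surface with standard collars can be made
convex by a perturbation away from its boundary, keeping the given $Z$ near the
boundary.

\item[(C2)] \emph{Flexibility.} Suppose that $\Sigma$ is convex for $\xi_0$ and
$\xi_1$ with the same $R_\pm$, and that $\xi_0=\xi_1$ near $\partial\Sigma$.
Then $\xi_1$ can be isotoped to agree with $\xi_0$ near $\Sigma$. The isotopy
is stationary near $\partial\Sigma$ and outside any given neighborhood of
$\Sigma$.

\item[(C3)] \emph{Legendrian realization.} Let $c$ be a simple closed curve in
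the interior of $\Sigma$ that meets $\Gamma_\Sigma$ and is transverse to it. An
isotopy of the same kind, leaving $R_\pm$ unchanged, makes $c$ Legendrian with
a standard collar on both sides. The collar may be prescribed, compatibly with
$R_\pm$.

\item[(C4)] \emph{Tightness.} In a tight manifold, a convex disk has no closed
dividing curve, and the dividing curves on the convex boundary of a solid torus
are essential and are not meridians.

\item[(C5)] \emph{Euler number.} The Euler number of $\xi|_\Sigma$, relative to
the vector field tangent to $\partial\Sigma$, is $\chi(R_+)-\chi(R_-)$.
\end{enumerate}

Let $T$ be a convex torus with two essential dividing curves, each in the class
$\pm\gamma$. Let $\rho$ be a primitive class with $m=|\gamma\cdot\rho|\ge1$.
Choose coordinates $(x,y)\in\R^2/\Z^2$ on $T$ so that the circles
$y=\text{const}$ represent $\rho$. By (C2), after an isotopy supported near $T$
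we have
\begin{equation}\label{std}
 \alpha=\sin\phi\,dy+\cos\phi\,dt,\qquad \phi=2\pi(mx+ny),\qquad\gcd(m,n)=1,
\end{equation}
near $T=\{t=0\}$. Equivalently, we may keep $\xi$ and move $T$. We then say
that $T$ is in \emph{standard form}. The Legendrian circles $y=\text{const}$ on
$T$ are its \emph{rulings}.

A component of $\Sigma\setminus\Gamma_\Sigma$ is called a \emph{region}. It is
\emph{outermost} if it is a half-disk bounded by one dividing arc and one arc
of $\partial\Sigma$. Such a region gives a bypass, and pushing a torus across
the bypass has the following effect.

\begin{lem}[Honda {\cite[Section 3.4]{h}}]\label{bypass}
Let $T$ be in standard form with $m\ge2$. Let $\Sigma$ be a convex surface that
meets $T$ exactly in one component of $\partial\Sigma$, which is a ruling, and
suppose that $\Sigma$ has an outermost region along this ruling. Then every
neighborhood of $T\cup\Sigma$ contains a collar $T\times[0,1]$ of
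$T=T\times\{0\}$, on the side of $\Sigma$, such that $T\times\{1\}$ is convex
with two dividing curves. Their class $\gamma'$ satisfies
\[
 |\gamma'\cdot\gamma|=1\qquad\text{and}\qquad 0<|\gamma'\cdot\rho|<m.
\]
\end{lem}

Honda states this in a basis in which $\gamma=(1,0)$ and $\rho=(-a,m)$, with
$0<a<m$. There $\gamma'=(-1,1)$, so $|\gamma'\cdot\rho|=m-a$.

\section{Dividing Sets on the Meridional Disk}\label{sec:disk}

Throughout this section $V$ is a solid torus, and contact structures on $V$ are
tight and have convex boundary with two dividing curves. We write $m$ for the
geometric intersection number of one dividing curve with the meridian. By (C4),
$m\ge1$.

Standard form for $\partial V$ will mean \eqref{std}, with meridional rulings
and with $V$ on the side $t\le0$. The vector field
\[
 Z=\partial_y-\tfrac nm\,\partial_x
\]
preserves $\alpha$ and makes each annulus $y=\text{const}$ a standard collar.
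So by (C1) each ruling bounds a convex meridional disk $D$ with this collar,
and these are the only disks we use. Since $\alpha(Z)=\sin\phi$, the circle
$\partial D$ consists of $m$ positive arcs, on which $\sin\phi\geq0$, and $m$
negative arcs. By (C4), $\Gamma_D$ consists of $m$ disjoint chords joining
their endpoints.

We start with the well-known observation that the chords determine the contact
structure (compare \cite{k:torus,ml,h}).

\begin{prop}\label{chords}
Let $\xi_0$ and $\xi_1$ have the same standard form near $\partial V$. Suppose
that they have convex meridional disks $D_0$ and $D_1$ with the same boundary,
whose chords join the same pairs of points. Then $\xi_0$ and $\xi_1$ are
relatively isotopic.
\end{prop}

\begin{proof}
Since $V$ is irreducible, a relative isotopy carries $D_1$ to $D_0$, and we may
take it to carry chords to chords. By (C2) we may then assume that
$\xi_0=\xi_1$ near $\partial V\cup D_0$. The complement of a thin neighborhood
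of this set is a ball, to which Theorem~\ref{ball} applies.
\end{proof}

\subsection{The Euler Number and the Dividing Set}

Let $v$ be a nowhere zero section of $\xi$ along $\partial V$. The obstruction
to extending it over $V$ without zeros is the relative Euler number
$e(\xi,v)\in H^2(V,\partial V)=\Z$. When $\partial V$ is in standard form we
put $r(\xi)=e(\xi,\partial_x)$.

\begin{lem}\label{count}
We have $|r(\xi)|\le m-1$ and $r(\xi)\equiv m-1\pmod 2$. If $r(\xi)\ge0$, every
convex meridional disk has a positive outermost region. If $r(\xi)\le0$, every
such disk has a negative outermost region.
\end{lem}

\begin{proof}
The $m$ chords cut the disk into $m+1$ disks. Let $b_\pm\ge1$ be the number of
each sign. By (C5),
\[
 b_++b_-=m+1,\qquad b_+-b_-=r(\xi),
\]
which gives the first assertion. If $r(\xi)\ge0$ then $2b_+>m$. The $b_+$
positive regions share the $m$ positive boundary arcs, and each has at least
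one. Hence some positive region has exactly one, and it is outermost. The
negative case is the same.
\end{proof}

\subsection{Finding a Common Bypass}

Next we show that the position of an outermost region does not matter: only its
sign does.

\begin{lem}\label{common}
Let $\xi_0$ and $\xi_1$ have the same standard form near $\partial V$, with
$m\ge2$ and $r(\xi_0)=r(\xi_1)$. After relative isotopies they agree on a
neighborhood of a collar of $\partial V$ whose inner boundary is convex, with
two dividing curves that each meet the meridian fewer than $m$ times.
\end{lem}

\begin{proof}
Choose a convex meridional disk $D_i$ for $\xi_i$. By Lemma~\ref{count} there
are outermost regions $H_i\subset D_i$ of the same sign, say positive.

The boundary arc of each $H_i$ is a segment of a ruling that crosses the set
$\{\sin\phi\ge0\}\subset\partial V$. Since $\gcd(m,n)=1$, this set is a single
annulus, and the flow of $Z$ rotates it, carrying any such segment to any
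other. Extend $Z$ to a $\xi_1$-contact vector field on $V$ by cutting off its
Hamiltonian. Moving $D_1$ by the flow, we arrange that $H_0$ and $H_1$ have the
same boundary arc. The two disks then coincide near $\partial V$. After a
relative isotopy of $\xi_1$ we may therefore assume that $D_0=D_1=D$ and
$H_0=H_1=H$.

Let $A\subset D$ be a thin regular neighborhood of
$\partial D\cup\overline H$. It is an annulus near which the two dividing sets
coincide, and its inner boundary $c$ crosses them in $2m-2>0$ points. By (C3)
we can make $c$ Legendrian, with the same standard collar, for both structures.
Now (C2) applies to $A$ and makes $\xi_0=\xi_1$ on a neighborhood of
$\partial V\cup A$. Apply Lemma~\ref{bypass} to $\partial V$ and $A$ inside
this neighborhood.
\end{proof}

\subsection{Shrinking the Solid Torus}

Suppose that $\xi_0=\xi_1$ near $\partial V$. The difference
$e(\xi_0,v)-e(\xi_1,v)$ does not depend on $v$. It is unchanged by relative
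isotopies, and also by deleting a collar on which the structures agree, because
$v$ extends over the collar without zeros. When the difference is zero we say
that $\xi_0$ and $\xi_1$ \emph{have the same Euler number}. We can now prove
the uniqueness theorem of Giroux and Honda for solid tori.

\begin{thm}\label{solid}
Let $\xi_0$ and $\xi_1$ be tight contact structures on $V$ that agree near
$\partial V$, and let $\partial V$ be convex with two dividing curves. If
$m=1$, or if $\xi_0$ and $\xi_1$ have the same Euler number, then they are
relatively isotopic.
\end{thm}

\begin{proof}
We induct on $m$. Replacing $\partial V$ by a parallel torus in a collar where
$\xi_0=\xi_1$, we may assume that it is in standard form. If $m=1$, a convex
meridional disk has a single chord, and Proposition~\ref{chords} applies. If
$m\ge2$, delete the collar given by Lemma~\ref{common}. On the remaining solid
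torus the two structures agree near the boundary and have the same Euler
number, and $m$ has decreased.
\end{proof}

\section{Tight Structures on Lens Spaces}\label{sec:lens}

We regard $L=L(p,q)$ as the quotient of $S^3\subset\C^2$ by
\[
 g(z_1,z_2)=(\zeta z_1,\zeta^qz_2),\qquad\zeta=e^{2\pi i/p}.
\]
The sets $|z_2|\le|z_1|$ and $|z_1|\le|z_2|$ descend to solid tori $V_0$ and
$V_1$ with common boundary $T$. Their cores $C_0$ and $C_1$ are the images of
the circles $z_2=0$ and $z_1=0$. On $T$ consider the loops
\begin{align*}
 \mu(\theta)&=\tfrac1{\sqrt2}(1,e^{i\theta}), &&0\le\theta\le2\pi,\\
 \lambda(\theta)&=\tfrac1{\sqrt2}(e^{i\theta},e^{iq\theta}),
   &&0\le\theta\le2\pi/p.
\end{align*}
They are a meridian and a longitude of $V_0$, with $\mu\cdot\lambda=1$ on
$\partial V_0$. The meridian of $V_1$ is $\rho=p\lambda-q\mu$. We identify
$H^2(L)\cong H_1(L)$ with $\Z/p$ by sending $[C_1]$ to $1$. This amounts to
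evaluating on the meridional disk of $V_1$, as in \cite{et}.

To an oriented plane field $\xi$ and a spin structure $s$, Gompf
\cite[Section~4]{go} assigns a class $h(\xi,s)\in H_1(L)$, which he writes
$\Gamma(\xi,s)$. It is a homotopy invariant of $\xi$, and $2h(\xi,s)=e(\xi)$.
It is computed as follows. Let $v$ be a section of $\xi$ that vanishes along a
link with even multiplicities, so that its zero cycle has the form $2c$. Off
the link, $v$ and the normal to $\xi$ trivialize $TL$. The resulting spin
structure extends to a spin structure $s_v$ on $L$, and $h(\xi,s_v)=[c]$.

If $p$ is odd, $L$ has only one spin structure $s$. If $p$ is even it has two,
which differ along $C_0$, and exchanging them adds $p/2$ to $h$. In this case
let $s$ be the one given along $C_0$ by the tangent vector and the framing
$\lambda$. It is the spin structure used in \cite{et}, namely the one that does
not extend over a 2-handle attached to $C_0$ with that framing. The framing
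$\lambda-\mu$ gives the other. The \emph{half-Euler class} of $\xi$ is
$h(\xi)=h(\xi,s)\in\Z/p$.

For an integer $k\equiv q+1\pmod2$ the class $\frac12k\in\Z/p$ is well defined:
if $p$ is odd then $2$ is invertible, and if $p$ is even then so is $k$. In
both cases two such integers give the same class exactly when they are
congruent modulo $2p$.

\subsection{Existence}

The complex tangencies of $S^3$ descend to a contact structure $\xi_{st}$ on
$L$. It is tight by Bennequin's theorem \cite{be}, since a disk in $L$ lifts to
$S^3$. We write $\overline\xi$ for $\xi$ with its coorientation reversed.

\begin{prop}\label{exist}
We have $h(\xi_{st})=\frac12(q+1)$ and $h(\overline\xi_{st})=-\frac12(q+1)$.
\end{prop}

\begin{proof}
The vector field $v=z_1^{q+1}(-\bar z_2,\bar z_1)$ lies in the complex
tangencies and is $g$-invariant. It descends to a section of $\xi_{st}$ with
zero cycle $(q+1)C_1$, which proves the first formula for odd $p$. At the point
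$(e^{i\theta},0)$ of $C_0$, the normal to $\xi_{st}$ is tangent to $C_0$, and
$v=(0,e^{iq\theta})$ is the framing $\lambda$. So $s_v=s$ when $p$ is even, and
the formula holds again. Reversing the coorientation changes the sign of the
zero cycle, and changes the trivialization by a constant rotation.
\end{proof}

\subsection{Uniqueness and Non-Existence}

We first put the Heegaard torus in a fixed position, following \cite{h}.

\begin{lem}\label{torus}
A tight contact structure on $L$ can be isotoped so that $T$ is convex with two
dividing curves in the class $\lambda-\mu$.
\end{lem}

\begin{proof}
Make $C_0$ Legendrian, and stabilize it until its contact framing is
$\gamma=\lambda-\ell\mu$ with $\ell\ge1$. Taking $V_0$ to be a standard
neighborhood of this knot makes $T$ convex with two dividing curves in the
class $\gamma$. Now choose the least $\ell\ge1$ for which some isotopy gives
$T$ such a dividing set, and suppose that $\ell\ge2$. Then
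\[
 m=|\gamma\cdot\rho|=\ell p-q>p.
\]

Put $\partial V_1$ in standard form. A convex meridional disk of $V_1$ has an
outermost region, so Lemma~\ref{bypass} gives a parallel convex torus with two
dividing curves in a class $\gamma'$. Since $|\gamma'\cdot\gamma|=1$, we have
$\pm\gamma'=\mu+j\gamma$ for an integer $j$. The inequality
$|\gamma'\cdot\rho|=|p-jm|<m$ forces $j=0$ or $j=1$. If $j=0$, the dividing
curves are meridians of the solid torus containing $V_0$, contrary to (C4). If
$j=1$, their class is $\lambda-(\ell-1)\mu$, contrary to the choice of $\ell$.
\end{proof}

Fix one standard form \eqref{std} near $T=\partial V_1$, with dividing curves
in the class $\lambda-\mu$ and rulings in the class $\rho$. Call a tight
structure \emph{normalized} if it has this form near $T$. By Lemma~\ref{torus}
and (C2), every tight structure is isotopic to a normalized one.

The class $\lambda-\mu$ meets the meridian of $V_0$ once. So by
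Theorem~\ref{solid}, any two tight structures on $V_0$ with this germ along $T$
are relatively isotopic. The same class meets the meridian of $V_1$ in $p-q$
points. So by Lemma~\ref{count}, the number $r=r(\xi|_{V_1})$ of a normalized
structure satisfies
\begin{equation}\label{range}
 p+r\in\{q+1,\ q+3,\ \dots,\ 2p-q-1\}.
\end{equation}

\begin{lem}\label{formula}
If $\xi$ is normalized, then $h(\xi)=\frac12(p+r)$.
\end{lem}

\begin{proof}
Let $v=\partial_x$ along $T$. A translation of $T$ that adds $\pi$ to $\phi$
preserves $v$ and changes the sign of $\alpha$. Extend it to a rotation of
$V_0$. This carries $\overline\xi|_{V_0}$ to a tight structure that agrees with
$\xi$ near $T$, and hence is relatively isotopic to $\xi|_{V_0}$. Therefore
\[
 e(\xi|_{V_0},v)=e(\overline\xi|_{V_0},v)=-e(\xi|_{V_0},v),
\]
and $v$ extends over $V_0$ without zeros. By the definition of $r$, it extends
over $V_1$ with zero cycle $rC_1$. Thus $e(\xi)=r$, which proves the lemma for
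odd $p$.

If $p$ is even then $r$ is even by \eqref{range}, and $h(\xi,s_v)=r/2$. To
identify $s_v$, take a component $K$ of $\{\sin\phi=0\}\subset T$. Along $K$
the planes $\xi$ are tangent to $T$, and $v$ is transverse to $K$ in $T$. So
$s_v$ is given along $K$ by the tangent vector and the framing that $T$
induces. This framed knot is isotopic in $V_0$ to $C_0$ with the framing
$\lambda-\mu$. Hence $s_v\ne s$, and $h(\xi)=r/2+p/2$.
\end{proof}

\begin{thm}\label{unique}
Tight contact structures on $L(p,q)$ with the same half-Euler class are
isotopic.
\end{thm}

\begin{proof}
Normalize both. By Lemma~\ref{formula} their numbers $p+r$ are congruent modulo
$2p$, so by \eqref{range} they are equal. Now apply Theorem~\ref{solid} to
$V_0$ and to $V_1$.
\end{proof}

\begin{thm}\label{main}
Each of the classes $\pm\frac12(q+1)$ is the half-Euler class of exactly one
tight contact structure on $L(p,q)$, up to isotopy. None of the $q$ classes
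$\frac12k$, where $k=-(q-1),-(q-3),\dots,q-1$, is the half-Euler class of a
tight contact structure.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{exist} and
Theorem~\ref{unique}. The second follows from Lemma~\ref{formula}, since no
integer $k$ with $|k|<q$ is congruent modulo $2p$ to an integer in
\eqref{range}.
\end{proof}

\begin{rem}
Theorem~\ref{main} does not even require Lemma~\ref{common} or the induction.
The classes $\pm\frac12(q+1)$ correspond to $r=\mp(m-1)$, where $m=p-q$. A
convex meridional disk of $V_1$ then has $m$ regions of one sign, so all of
these are outermost. This fixes the chords, and Proposition~\ref{chords} gives
uniqueness at once.
\end{rem}

\subsection{Finiteness}

It remains to count the classes that have not been excluded.

\begin{thm}\label{finite}
Up to isotopy, $L(p,q)$ has at most $p-q$ tight contact structures. It has
exactly one if $q=p-1$ and exactly two if $q=p-2$.
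\end{thm}

\begin{proof}
Theorem~\ref{main} excludes $q$ of the $p$ classes, and by
Theorem~\ref{unique} each of the others carries at most one tight structure. If
$q=p-1$, the bound is attained by $\xi_{st}$, whose Euler class is $q+1=0$ in
$\Z/p$. If $q=p-2$, it is attained by $\xi_{st}$ and $\overline\xi_{st}$, whose
Euler classes $-1$ and $1$ are distinct because $p\ge3$.
\end{proof}

In particular, $L(2,1)$ and $L(3,2)$ each have one tight contact structure,
with Euler class zero, and $L(3,1)$ has two, one in each nonzero class.

\end{document}
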